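\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title{Dimension-free boundedness of stable degenerations of klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vm}{v^{\mathrm m}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
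\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\begin{abstract}
C. Xu and Z. Zhuang proved that K-semistable log Fano cone singularities of a fixed dimension are bounded once their volumes are bounded away from zero. We prove a boundedness theorem in which the dimension is not fixed. Suppose a klt singularity has volume density at least $\theta$, and either is a local complete intersection or has bounded multiplicity. Then its K-semistable and K-polystable degenerations have bounded embedding codimension, and are defined by boundedly many equations of bounded degree. No bound depends on the dimension. We deduce a dimension-free bound for the variation of the multiplicity in families with constant local volume. We also show that the densities at least $\theta$ of klt local complete intersections of all dimensions form a well-ordered set.
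\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x\in(X,\Delta)$ be a complex klt singularity of dimension $n$. The normalized volume function of \cite{Li18} has a unique minimizer $\vm$ with $A_{X,\Delta}(\vm)=n$, and $\vm$ degenerates the singularity to a K-semistable log Fano cone $(X_0,\Delta_0)$ of the same local volume \cite{Blu18,LX18,Xu20,XZ21,XZ25}. This cone degenerates further to a unique K-polystable cone $(X_{\mathrm p},\Delta_{\mathrm p})$ \cite{LWX21}. For singularities on Gromov--Hausdorff limits of K\"ahler--Einstein Fano manifolds, $X_{\mathrm p}$ is the metric tangent cone studied in \cite{DS17}. Z. Chen \cite{Che24} showed that the cones $X_0$ vary in a flat family when the local volume is constant.

The construction gives little control on the equations of $X_0$. Even when $X$ is a hypersurface, the ring $\mathrm{gr}_{\vm}\mathscr O_{X,x}$ might a priori need many more generators and relations than $\mathscr O_{X,x}$. Xu and Zhuang \cite{XZ24} bound their number in terms of $n$, the coefficients of $\Delta$, and a lower bound for the \emph{volume density}
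\[
\dens(x;X,\Delta)\coloneqq \widehat{\vol}(x;X,\Delta)/n^n\in(0,1].
\]
Their proof uses the boundedness of complements, so its constants depend on $n$. The density, however, can be compared across dimensions, and it is natural to ask what it controls when $n$ is allowed to grow.

Our answer is expressed through the lowest values of $\vm$. Let $\lambda_1\le\lambda_2\le\cdots$ be the positive degrees of $\mathrm{gr}_{\vm}\mathscr O_{X,x}$, each repeated as often as the dimension of the graded piece. They are all at least $1$. Define the \emph{excess}
\[
\ex(x;X,\Delta)\coloneqq\sum_{i=1}^n\bigl(\min\{\lambda_i,2\}-1\bigr)\in[0,n].
\]

\begin{thm}[Theorem \ref{main}]\label{intro1}
Fix $\theta>0$ and $M\ge0$. There is a constant $C=C(\theta,M)$ with the following property. Let $x\in(X,\Delta)$ be a klt singularity of any dimension $n$ with $\dens(x;X,\Delta)\ge\theta$. Assume one of the following:
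\begin{enumerate}[label=\emph{(\alph*)},nosep]
\item $X$ is a local complete intersection at $x$;
\item $\dim\fm_x/\fm_x^2\le n+M$;
\item $\mult_xX\le M$;
\item $\lct(X,\Delta;\fm_x)\ge n-M$;
\item $\ex(x;X,\Delta)\le M$.
\end{enumerate}
Then the following hold for both $X_0$ and $X_{\mathrm p}$:
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item The multiplicity at the vertex is at most $C$.
\item There is a torus-equivariant embedding into $\bA^N$ with $N\le n+C$, whose coordinates have Reeb weights in $[1,C]$.
\item The ideal of this embedding is generated by at most $C$ polynomials of degree at most $C$.
\end{enumerate}
Moreover, $X$ itself satisfies \emph{(b)--(e)} with $C$ in place of $M$.
\end{thm}

No condition is imposed on the Reeb vector, the singular locus, or the coefficients of $\Delta$. Since $\ex\le n$, the theorem contains the bounds on the embedding dimension and the multiplicity in \cite[Thm.\ 1.3]{XZ24}, for $\bQ$-divisors. Combining it with the theorem of Chen, we obtain a quantitative sense in which constant local volume is an equisingularity condition.

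\begin{thm}[Corollary \ref{families}]
Let $(X,\Delta)\to S$ with $x\in X(S)$ be a locally stable family of klt singularities over a connected reduced scheme of finite type over $\bC$, with constant density at least $\theta$. If one closed fiber has multiplicity at most $M$ at the marked point, then every closed fiber has multiplicity at most $C(\theta,M)$ there.
\end{thm}

In a fixed dimension, the densities of klt singularities without boundary accumulate only at $0$ by \cite[Thm.\ 1.2]{XZ24}. This fails across dimensions: the densities $2(1-1/n)^n$ of ordinary double points increase to $2/e$. The first part of the next theorem shows that one half of the discreteness survives.

\begin{thm}[Corollaries \ref{wellordered} and \ref{hartshorne}]
Fix $\theta>0$ and $M\ge 0$.
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item The densities of the singularities in Theorem \ref{intro1} with $\Delta=0$ form a well-ordered set. In particular, for every $t>0$ there is $\epsilon>0$ such that no klt local complete intersection, of any dimension, has density in $(t,t+\epsilon)$.
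\item For a singularity as in Theorem \ref{intro1}, each of $X$, $X_0$, $X_{\mathrm p}$ is a complete intersection at the marked point as soon as it is a local complete intersection in codimension $C(\theta,M)$.
\end{enumerate}
\end{thm}

\begin{exmp}
Neither hypothesis of Theorem \ref{intro1} can be removed. The K-polystable cones $\frac1r(1,1)\times\bA^{n-2}$ satisfy (d) with $M=2$, and have density $1/r$ and multiplicity $r$. For $n\ge2$, the cone $\bA^n/\{\pm1\}$ has density $1/2$, excess $n$, and multiplicity $2^{n-1}$.
\end{exmp}

We expect that finite quotients are the only source of examples of the second kind: every klt singularity with $\Delta=0$ and density at least $\theta$ should have a quasi-\'etale cover whose embedding codimension is bounded in terms of $\theta$. We do not prove this. Theorem \ref{intro1} reduces it to bounding the excess of such a cover.

\subsection*{Outline of the proof} We may replace $X$ by a cone $\Spec R$ with a rational grading. There are three steps.

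First, we move ideals from an arbitrary point of the cone to the vertex by the $\Gm$-action. Specializations of this kind were used by Liu--Xu \cite{LX19} to bound local volumes from above. The convexity of lc thresholds \cite{XZ21,BLQ24} shows that the resulting filtration stays within a bounded distance of the grading on a definite proportion of $R$. Translating this part of $R$ by the powers of one function gives an Izumi inequality whose constant does not depend on $n$; see Lemma \ref{izumi}. Izumi inequalities in terms of the local volume, with dimensional constants, were proved in \cite{Zhu24}.

Second, bounded excess provides $n-O(1)$ linearly independent functions of degree close to $1$. We show that $n-O(1)$ of them are algebraically independent. Otherwise, many of their linear combinations would, up to constants, be singular at a smooth point. We apply the sunflower lemma \cite{ER60} to the leading exponents of these combinations, in the setting of Okounkov semigroups \cite{LM09}. A second moment estimate then shows that the volume of $R$ is too large; see Lemma \ref{sunflower}.

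Third, the Jacobian of these functions has bounded degree. Skoda's theorem forces it to vanish to high order along any component of their common zero locus that has large dimension, while the first step bounds its order of vanishing. Hence that locus has bounded dimension, and $R$ has a system of parameters of bounded colength.

The passage from bounded equations to the well-ordering uses the theory of strength of Ananyan--Hochster \cite{AH20} and the universality theorem of Kazhdan--Ziegler \cite{KZ20}. For the relation between bounded equations and Hartshorne's conjecture on complete intersections, see \cite{ESS21}.

\section{Preliminaries}

We work over $\bC$. A klt singularity $x\in(X,\Delta)$ consists of a klt pair, where $\Delta$ is a $\bQ$-divisor, and a closed point $x$. Its dimension is denoted by $n$. We write $A=A_{X,\Delta}$, and all lc thresholds and multiplier ideals are taken with respect to $(X,\Delta)$. We always assume $0<\theta\le1$. A constant written as $C(\theta)$ or $C(\theta,M)$ depends only on the indicated quantities, and never on $n$.

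\subsection{Local volumes}

An \emph{ideal sequence} at $x$ is a decreasing, left continuous, multiplicative family $\fa_\bullet=\{\fa_\lambda\}_{\lambda\ge0}$ with $\fa_0=\mathscr O_X$ and $\fa_\lambda$ being $\fm_x$-primary for $\lambda>0$. By \cite{LM09,Cut13},
\begin{equation}\label{eq:mult}
\mult(\fa_\bullet)\coloneqq\lim_{\lambda\to\infty}\frac{n!}{\lambda^n}\dim\mathscr O_X/\fa_\lambda=\lim_{p\to\infty}\frac{\mult(\fa_p)}{p^n}.
\end{equation}
Also $\lct(\fa_\bullet)=\sup_\lambda\lambda\lct(\fa_\lambda)=\lim_\lambda\lambda\lct(\fa_\lambda)$. A valuation $v$ centered at $x$ defines a sequence $\fa_\bullet(v)$ with multiplicity $\vol(v)$ and lc threshold at most $A(v)$.

Assume $\dens(x;X,\Delta)\ge\theta$. By \cite[Thm.\ 27]{Liu18},
\begin{equation}\label{eq:liu}
\lct(\fa_\bullet)^n\mult(\fa_\bullet)\ge n^n\theta,\qquad\text{hence}\qquad\lct(\fa_\bullet)\ge n-\log\bigl(\mult(\fa_\bullet)/\theta\bigr).
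\end{equation}
For two ideal sequences put $(\fa\boxplus\fb)_\lambda=\sum_{\mu+\nu=\lambda}\fa_\mu\cap\fb_\nu$. By \cite[Thm.\ 3.11]{XZ21} and \cite[Prop.\ 5.1]{BLQ24},
\begin{equation}\label{eq:convex}
\lct((\fa\boxplus\fb)_\bullet)\le\lct(\fa_\bullet)+\lct(\fb_\bullet).
\end{equation}
At any closed point of a klt pair, the minimizer with $A(\vm)=n$ satisfies
\begin{equation}\label{eq:min}
\vol(\vm)\le1,\qquad \vm(\fm_x)\ge1.
\end{equation}
The first inequality is the bound $\widehat{\vol}\le n^n$ of \cite{LX19}. The second is the algebraic form of the Lichnerowicz bound of \cite{GMSY07}. It holds because $(X,\Delta+D)$ is klt at $x$ for every effective $\bQ$-Cartier $D$ with $\vm(D)<1$; see \cite[Lem.\ 3.3]{XZ25}.

A log Fano cone with Reeb vector $\xi$ is K-semistable exactly when $\wt_\xi$ minimizes the normalized volume \cite{LX18}. The degeneration from $X_0$ to $X_{\mathrm p}$ is flat and torus-equivariant. Therefore $X$, $X_0$ and $X_{\mathrm p}$ have the same density and the same excess.

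\subsection{Multiplier ideals}

We use the following standard results. The first two are proved in \cite[\S\S9.5, 9.6]{Laz04} from local vanishing on a log resolution, and those proofs apply on normal varieties.

\emph{Restriction.} If $\mathcal I$ is an ideal on $X\times\bA^1$ with non-zero restriction $\mathcal I_0$ to $X\times\{0\}$, then $\cJ(\mathcal I_0^c)$ is contained in the restriction of $\cJ(X\times\bA^1,\Delta\times\bA^1;\mathcal I^c)$.

\emph{Skoda's theorem.} Localize $X$ at a point of codimension $h$. Let $I$ be primary to the maximal ideal, and let $\fq$ be a reduction of $I$ with $h$ generators. Let $\pi\colon Y\to X$ be a log resolution with $I\mathscr O_Y=\mathscr O_Y(-F)$. Then for integers $j\ge h$,
\begin{equation}\label{eq:skoda}
\cJ(I^j)=\fq\cdot\cJ(I^{j-1}),\qquad\pi_*\omega_Y(-jF)=\fq\cdot\pi_*\omega_Y(-(j-1)F).
\end{equation}

\emph{Sums.} For non-zero ideals $\fa,\fb\subset\fm_x$, one has $\lct_x(\fa+\fb)\le\lct_x(\fa)+\lct_x(\fb)$, by the summation formula \cite{Tak06,JM08}.

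\subsection{Cohen--Macaulay rings of bounded multiplicity}

The following well-known lemma applies to klt singularities, since they are Cohen--Macaulay.

\begin{lem}\label{cm}
Let $(P,\fn)$ be a regular local ring with residue field $\bC$. Let $I\subset\fn^2$ be an ideal of height $c$ such that $P/I$ is Cohen--Macaulay of multiplicity $m$. Then the following hold:
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $c\le m-1$, and the Betti numbers of $P/I$ over $P$ are at most $2^cm$.
\item No minimal generator of $I$ lies in $\fn^{m+1}$.
\item If $P/I$ is not a complete intersection, then the locus where it is not a local complete intersection has codimension bounded in terms of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the generators of a minimal reduction of $\fn/I$ to $P$, and divide by them. We get a regular local ring $(\bar P,\bar\fn)$ of dimension $c$, and an ideal $\bar I\subset\bar\fn^2$ of colength $m$. The minimal free resolution of $P/I$ reduces to that of $\bar P/\bar I$. This gives (1). Since $\bar\fn^{m+1}\subset\bar\fn\bar I$, we get (2). The locus in (3) is defined by the $c$-th Fitting ideal of $I$. By (1) this ideal has a bounded number of generators, so Krull's height theorem applies.
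\end{proof}

\section{Ideal sequences on cones}

\subsection{Initial ideals}

\begin{defn}
A \emph{$\theta$-cone} is an affine klt pair $(X=\Spec R,\Delta)$, with a grading $R=\bigoplus_{\lambda\in\delta\bN}R_\lambda$ for some $\delta>0$, satisfying the following conditions:
\begin{enumerate}[label=(\arabic*),nosep]
\item $R_0=\bC$, and $\Delta$ is invariant under the corresponding $\Gm$-action.
\item The density at the vertex $o$ is at least $\theta$.
\item The valuation $\wt(\sum f_\lambda)=\min\{\lambda:f_\lambda\ne0\}$ satisfies $A(\wt)=n$ and $\vol(\wt)\le2$.
\end{enumerate}
\end{defn}

Throughout this section and the next, we fix a $\theta$-cone and write $\fm=\fm_o$. For $0\ne f\in R$, let $\deg f$ be the \emph{largest} $\lambda$ with $f_\lambda\ne0$, and let $\ini(f)$ be that component. For an ideal $I$, let $\ini(I)$ be the span of the $\ini(f)$ for $f\in I$. This is a homogeneous ideal, $\ini(I)\ini(I')\subset\ini(II')$, and
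\begin{equation}\label{eq:initial}
\dim(\ini(I)\cap R_{\le\lambda})=\dim(I\cap R_{\le\lambda}).
\end{equation}
In particular, $I$ and $\ini(I)$ have the same colength.

\begin{lem}\label{restriction}
Let $I\subset R$ be a proper ideal of finite colength. Then $\cJ(\ini(I)^c)\subset\ini(\cJ(I^c))$ for all $c>0$. In particular, $\lct(\ini(I))\le\lct(I)$.
\end{lem}

\begin{proof}
For an ideal $J\subset R$, let $\tilde J\subset R[t]$ be its homogenization, where $\deg t=\delta$. Then $R[t]/\tilde J$ has no $t$-torsion, and $\tilde J$ restricts to $\ini(J)$ at $t=0$. Over $t\ne0$, the ideal $\tilde J$ is the pullback of $J$ by the smooth morphism $X\times\Gm\to X$, $(z,t)\mapsto t^{-1}z$.

Take $J=\cJ(I^c)$. The multiplier ideal of $\tilde I^c$ agrees with $\tilde J$ over $t\ne0$, so it is contained in $\tilde J$. Now apply the restriction theorem.
\end{proof}

Let $\fb_\bullet$ be a sequence of homogeneous ideals at $o$ with finite lc threshold, so that $\bigcap_\mu\fb_\mu=0$. Put
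\[
h(\lambda,\mu)=\dim\,(\fb_\mu\cap R_\lambda)/(\fb_{>\mu}\cap R_\lambda).
\]

\begin{lem}\label{three}
Assume $\lct(\fb_\bullet)\le n$. As $\epsilon\to0^+$, the sums
\[
\epsilon^n\sum h(\lambda,\mu)e^{-\epsilon\lambda},\qquad\epsilon^n\sum h(\lambda,\mu)e^{-\epsilon\mu},\qquad\epsilon^n\sum h(\lambda,\mu)e^{-\epsilon(\lambda+\mu)/2}
\]
converge to $\vol(\wt)$, to $\mult(\fb_\bullet)$, and to a number at least $\theta$, respectively.
\end{lem}

\begin{proof}
If a counting function satisfies $N(\lambda)\sim m\lambda^n/n!$, then $\epsilon^n\int e^{-\epsilon\lambda}\,dN(\lambda)\to m$. This gives the first two limits. Let $\mathfrak c_\bullet=(\fa(\wt)\boxplus\fb)_\bullet$. A homogeneous basis of $R$ compatible with $\fb_\bullet$ shows that $\mathfrak c_t$ has colength $\sum_{\lambda+\mu<t}h(\lambda,\mu)$. So the third limit is $2^n\mult(\mathfrak c_\bullet)$. We have $\lct(\mathfrak c_\bullet)\le2n$ by \eqref{eq:convex}, and hence $2^n\mult(\mathfrak c_\bullet)\ge\theta$ by \eqref{eq:liu}.
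\end{proof}

\subsection{An Izumi inequality independent of the dimension}

\begin{lem}\label{izumi}
There is $C_1=C_1(\theta)$ with the following property. Let $v$ be a $\Gm$-invariant valuation centered at $o$ with $A(v)\le n$ and $\vol(v)\le4$. Then every non-zero homogeneous $f\in R$ satisfies
\[
C_1^{-1}\deg f\le v(f)\le C_1\deg f.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{three} to $\fa_\bullet(v)$. Let $\nu_\epsilon$ be the measure on $\bR^2$ with mass $\epsilon^nh(\lambda,\mu)$ at $(\epsilon\lambda,\epsilon\mu)$, and use coordinates $(s,t)$ on $\bR^2$. For all small $\epsilon$,
\[
\int e^{-s}\,d\nu_\epsilon\le5,\qquad\int e^{-t}\,d\nu_\epsilon\le5,\qquad\int e^{-(s+t)/2}\,d\nu_\epsilon\ge\theta/2.
\]
Choose $L$ with $10e^{-L/2}=\theta/4$, and let $B=\{|s-t|\le L\}$. Outside $B$ we have $e^{-(s+t)/2}\le e^{-L/2}(e^{-s}+e^{-t})$. Thus $\int_Be^{-(s+t)/2}\,d\nu_\epsilon\ge\theta/4$. It follows that both $\int_Be^{-s}\,d\nu_\epsilon$ and $\int_Be^{-t}\,d\nu_\epsilon$ are at least $c\coloneqq e^{-L/2}\theta/4$.

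We may assume $f$ is not constant, so $a=\deg f$ and $b=v(f)$ are positive. Since $v$ is a valuation, multiplication by $f$ gives $h(\lambda+a,\mu+b)\ge h(\lambda,\mu)$. Suppose $b>a$, and take $\epsilon=3L/(k(b-a))$ for a large integer $k$. The strips $B+jk\epsilon(a,b)$, for $j\in\bN$, are pairwise disjoint. Therefore
\[
5\ge\int e^{-s}\,d\nu_\epsilon\ge c\sum_{j\ge0}e^{-3Lja/(b-a)}\ge\frac{c(b-a)}{3La}.
\]
So $b/a\le C_1\coloneqq1+15L/c$. If $a>b$, exchange the roles of $s$ and $t$.
\end{proof}

We will produce such valuations as follows. Let $\fa$ be a homogeneous $\fm$-primary ideal with $\mult(\fa)\le4p^n$. A prime divisor $E$ on an equivariant log resolution with $\ord_E(\fa)>0$ is invariant and centered at $o$. If $v$ is the multiple of $\ord_E$ with $v(\fa)=p$, then $\fa^j\subset\fa_{pj}(v)$ for all $j$, so $\vol(v)\le4$.

\begin{lem}\label{order}
Let $b\in X$ be any closed point, and $0\ne f\in\fm_b^k$. Then $k\le C_1\deg f$.
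\end{lem}

\begin{proof}
We may assume $k>0$. Let $u$ be the minimizer at $b$, with $A(u)=n$. By \eqref{eq:min}, we have $u(f)\ge k$, and the sequence $\ini(\fa_\bullet(u))$ has multiplicity $\vol(u)\le1$. By \eqref{eq:mult}, there is a multiple $p$ of $k$ such that $\fa=\ini(\fa_p(u))$ has multiplicity at most $4p^n$. Lemma \ref{restriction} gives $\lct(\fa)\le n/p$.

Let $v$ be an invariant divisorial valuation computing $\lct(\fa)$, with $v(\fa)=p$. Then $A(v)\le n$ and $\vol(v)\le4$. Since $\ini(f)^{p/k}\in\fa$, Lemma \ref{izumi} gives $k\le v(\ini(f))\le C_1\deg f$.
\end{proof}

\begin{lem}\label{free}
There is $Q=Q(\theta)\ge1$ such that the homogeneous functions of degree in $(0,Q]$ have no common zero other than $o$. Thus $R$ is finite over the subalgebra that they generate.
\end{lem}

\begin{proof}
Let $b\ne o$ be a closed point. Among homogeneous functions of positive degree with $f(b)\ne0$, choose $f$ of the least degree. Then $f\notin\ini(\fm\cap\fm_b)$. Indeed, if $f$ is the initial form of some $g\in\fm$, then all other components of $g$ vanish at $b$, so $g(b)\ne0$.

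Let $u$ be the minimizer at $b$, and put $I_p=\fa_p(u)\cap\fa_p(\wt)$. The sequence $\ini(I_\bullet)$ has multiplicity $\vol(u)+\vol(\wt)\le3$. Choose $p$ such that $\fa=\ini(I_p)$ has multiplicity at most $4p^n$. Since $A(u)=A(\wt)=n$, we have $\cJ(I_p^{n/p})\subset\fm\cap\fm_b$. Hence $f\notin\cJ(\fa^{n/p})$ by Lemma \ref{restriction}. So there is an invariant divisorial valuation $v$ centered at $o$ with
\[
v(\fa)=p,\qquad A(v)+v(f)\le n,\qquad\vol(v)\le4.
\]
By \eqref{eq:liu}, $A(v)\ge n-\log(4/\theta)$. Thus $v(f)\le\log(4/\theta)$, and $\deg f\le C_1\log(4/\theta)$ by Lemma \ref{izumi}.
\end{proof}

\section{Functions of degree close to one}

\subsection{Subadditive functions on \texorpdfstring{$\bN^n$}{Nn}}

For $p\in\bN^n$ write $|p|=\sum p_i$. Let $\epsilon$ be the reciprocal of a positive integer. Give $\bN^n$ the probability measure $\mathbb P(\{p\})=(1-e^{-\epsilon})^ne^{-\epsilon|p|}$. For $E\subset\bN^n$ and $b\in\bN^n$, we have
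\begin{equation}\label{eq:shift}
\mathbb P(E+b)=e^{-\epsilon|b|}\,\mathbb P(E).
\end{equation}

\begin{lem}\label{sunflower}
Given $\theta$ and a positive integer $K$, there are $\eta\in(0,1]$ and $N_0$, independent of $n$ and $\epsilon$, with the following property. Let $d\colon\bN^n\to\bR_{\ge0}$ be subadditive, and put $Y(p)=\epsilon(|p|-d(p))$. Assume
\[
\mathbb E\,e^Y\le3,\qquad\mathbb E\,e^{Y/2}\ge\theta/2.
\]
Then the set $\mathcal A=\{a\in\bN^n:2\le|a|\le K,\ d(a)\le1+\eta\}$ has at most $N_0$ elements.
\end{lem}

\begin{proof}
Put $c=\theta^2/96$, and choose a positive integer $L$ with $e^{-L}\le c$. By the Cauchy--Schwarz inequality,
\[
\theta/2\le e^{-L/2}+\bigl(3\,\mathbb P(Y\ge-L)\bigr)^{1/2}.
\]
Since $e^{-L/2}\le\theta/4$, we get $\mathbb P(Y\ge-L)\ge2c$. Put $c'=c^2e^{-L-1}/2$, choose an integer $J>3/c'$, and set
\[
\eta=1/(JL),\qquad k=\lceil e^{JLK}\rceil.
\]

The supports of the elements of $\mathcal A$ have size at most $K$, and each support occurs at most $K^K$ times. By the sunflower lemma \cite{ER60}, a sufficiently large family of sets of size at most $K$ contains any prescribed number of sets whose pairwise intersections are all equal. Suppose $\#\mathcal A$ is large in terms of $k$ and $K$. Apply this lemma, and then the pigeonhole principle to $|a|$ and to the restriction of $a$ to the common intersection. We obtain elements
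\[
a_j=a_0+b_j\in\mathcal A,\qquad j=1,\dots,k,
\]
where $a_0,b_1,\dots,b_k\in\bN^n$ have pairwise disjoint supports, and $|b_j|=s\ge1$ is independent of $j$. We derive a contradiction.

Choose an index $i$ in the support of $a_0$, or any index if $a_0=0$. Since $\mathbb P(\epsilon p_i\ge L)=e^{-L}$, the set
\[
E=\{p:Y(p)\ge-L,\ \epsilon p_i<L\}
\]
has probability at least $c$. For an integer $0\le T\le JL$, let
\[
E_{T,j}=E+(T/\epsilon)a_j,\qquad\Omega_T=\bigcup_{j=1}^kE_{T,j}.
\]
By \eqref{eq:shift}, $ce^{-T(|a_0|+s)}\le\mathbb P(E_{T,j})\le e^{-T(|a_0|+s)}$. For $j\ne j'$, the intersection $E_{T,j}\cap E_{T,j'}$ lies in $\bN^n+(T/\epsilon)(a_0+b_j+b_{j'})$, so its probability is at most $e^{-T(|a_0|+2s)}$. Since $k\ge e^{Ts}$, the Cauchy--Schwarz inequality gives
\[
\mathbb P(\Omega_T)\ge\frac{\bigl(\sum_j\mathbb P(E_{T,j})\bigr)^2}{\sum_{j,j'}\mathbb P(E_{T,j}\cap E_{T,j'})}\ge\frac{k^2c^2e^{-2T(|a_0|+s)}}{2k^2e^{-T(|a_0|+2s)}}=\frac{c^2}{2}e^{-T|a_0|}.
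\]
By subadditivity, $Y\ge-L+T(|a_0|+s-1-\eta)$ on $\Omega_T$. As $T\eta\le1$, we conclude that
\[
\int_{\Omega_T}e^Y\,d\mathbb P\ge c'e^{T(s-1)}.
\]

If $s\ge2$, take $T=JL$. Then $\mathbb E\,e^Y\ge c'J>3$, a contradiction. If $s=1$, then $a_0\ne0$, and $\epsilon p_i\in[Ta_{0,i},Ta_{0,i}+L)$ on $\Omega_T$. So the sets $\Omega_T$ for $T=0,L,\dots,(J-1)L$ are disjoint, and again $\mathbb E\,e^Y\ge c'J>3$.
\end{proof}

\subsection{Algebraic independence and base loci}

For the rest of this section, assume there are linearly independent homogeneous functions $x_1,\dots,x_\ell\in\fm$, with $\ell\le n$, such that
\begin{equation}\label{eq:hyp}
(n-\ell)+\sum_{i=1}^\ell\max\{\deg x_i-1,0\}\le M.
\end{equation}

\begin{lem}\label{rank}
There is $C_2=C_2(\theta,M)$ such that $\bC(x_1,\dots,x_\ell)$ has transcendence degree at least $n-C_2$.
\end{lem}

\begin{proof}
Choose a smooth point $q\in X\smallsetminus\operatorname{Supp}\Delta$ and local coordinates at $q$. For $0\ne f\in R$, let $\nu(f)\in\bN^n$ be the least exponent of its Taylor series in the graded lexicographic order. Then $\nu$ is a valuation with image $\bN^n$, and $|\nu(f)|=\ord_qf$. On a finite-dimensional subspace $U\subset R$, it takes exactly $\dim U$ values. The function
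\[
d(a)=\min\{\deg f:\nu(f)=a\}
\]
is subadditive.

Let $\fb_\mu=\ini(\fm_q^{\lceil\mu\rceil})$. Then $\lct(\fb_\bullet)\le n$ by Lemma \ref{restriction}. By \eqref{eq:initial},
\[
\#\{a:d(a)\le\lambda,\ |a|\ge j\}=\dim(\fm_q^j\cap R_{\le\lambda})=\dim(\fb_j\cap R_{\le\lambda}).
\]
Hence $h(\lambda,j)=\#\{a:d(a)=\lambda,\ |a|=j\}$. In the notation of Lemma \ref{sunflower}, this gives
\[
\mathbb E\,e^Y=(1-e^{-\epsilon})^n\sum h(\lambda,j)e^{-\epsilon\lambda},\qquad\mathbb E\,e^{Y/2}=(1-e^{-\epsilon})^n\sum h(\lambda,j)e^{-\epsilon(\lambda+j)/2}.
\]
By Lemma \ref{three}, the hypotheses of Lemma \ref{sunflower} hold for small $\epsilon$. Take $K=\lceil2C_1\rceil$, and let $\eta$ and $N_0$ be the resulting constants. By Lemma \ref{order}, $d(a)\le1+\eta$ implies $|a|\le K$.

Let $U$ be the span of the functions $x_i-x_i(q)$ with $\deg x_i\le1+\eta$. By \eqref{eq:hyp}, $\dim U\ge n-M-M/\eta$. At most $N_0$ values $a$ of $\nu$ on $U$ have $|a|\ge2$. Thus the image of $U$ in $\fm_q/\fm_q^2$ has dimension at least $\dim U-N_0$. Functions with independent differentials at $q$ are algebraically independent, so we can take $C_2=M+M/\eta+N_0$.
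\end{proof}

After renumbering, assume that $x_1,\dots,x_z$ are algebraically independent, with $z\ge n-C_2$ and $\deg x_1\le\dots\le\deg x_z$.

\begin{lem}\label{height}
There is an integer $\gamma=\gamma(\theta,M)\ge0$ such that, for all $j\le z$, every component of $V(x_1,\dots,x_j)$ has codimension at least $j-\gamma$.
\end{lem}

\begin{proof}
All these components contain $o$, so by Krull's height theorem it suffices to treat $j=z$. By Lemma \ref{free}, there are homogeneous $y_1,\dots,y_{n-z}$ of degree at most $Q$ that complete $x_1,\dots,x_z$ to a transcendence basis. Then
\[
\omega=dx_1\wedge\dots\wedge dx_z\wedge dy_1\wedge\dots\wedge dy_{n-z}
\]
is a non-zero homogeneous section of $\omega_X$, of degree at most $n+M+QC_2$.

Let $r(K_X+\Delta)$ be Cartier. The corresponding graded $R$-module is free, and a homogeneous generator $\sigma$ has degree $rA(\wt)=rn$; see \cite[Lem.\ 2.18]{LX18}. Since $\Delta\ge0$, we can write
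\[
\omega^{\otimes r}=g\sigma,\qquad 0\ne g\in R,\qquad\deg g\le r(M+QC_2).
\]

Put $I=(x_1,\dots,x_z)$, and let $B$ be a component of $V(I)$ of codimension $h<z$. Let $\pi\colon Y\to X$ be a log resolution with $I\mathscr O_Y=\mathscr O_Y(-F)$. Suppose a prime divisor $E$ has coefficient $k\ge1$ in $F$. At its generic point, each $dx_i$ is a section of $\Omega^1_Y(\log E)(-kE)$. So $\pi^*\omega$ vanishes along $E$ to order at least $zk-1\ge(z-1)k$. Thus $\omega$ is a section of $\pi_*\omega_Y(-(z-1)F)$.

Applying \eqref{eq:skoda} repeatedly at the generic point of $B$, we find $\omega\in I^{z-h}\omega_X$ there. Hence $g\in\fm_b^{r(z-h)}$ for a general closed point $b\in B$. Lemma \ref{order} now gives $z-h\le C_1(M+QC_2)$.
\end{proof}

\begin{thm}\label{cone}
A $\theta$-cone satisfying \eqref{eq:hyp} has multiplicity at most $C(\theta,M)$ at the vertex, and $R$ is generated in degrees at most $C(\theta,M)$.
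\end{thm}

\begin{proof}
Choose $f_1,\dots,f_n\in\fm$ successively. For $j\le z-\gamma$, let $f_j$ be a general linear combination of $x_1,\dots,x_{j+\gamma}$. For the remaining indices, of which there are at most $C_2+\gamma$, let $f_j$ be a general element of $\fm\cap R_{\le Q}$. By Lemmas \ref{height} and \ref{free}, the linear system used for $f_j$ has base locus of codimension at least $j$. Hence the $f_j$ form a system of parameters of $R_\fm$. By \eqref{eq:hyp},
\[
\prod_{j=1}^n\deg f_j\le e^MQ^{C_2+\gamma}.
\]

Let $m$ be the length of $R_\fm/(f_1,\dots,f_n)$, and lift a basis of this ring to $g_1,\dots,g_m\in R$. Since $R_\fm$ is Cohen--Macaulay, the $g_i$ form a basis of its completion over $\bC[\![f_1,\dots,f_n]\!]$. So the products $g_if_1^{a_1}\cdots f_n^{a_n}$ are linearly independent. Counting those in $R_{\le\lambda}$ as $\lambda\to\infty$ gives $m/\prod\deg f_j\le\vol(\wt)\le2$. Therefore
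\[
\mult_oX\le m\le2e^MQ^{C_2+\gamma}.
\]

By \eqref{eq:liu}, $\kappa\coloneqq n-\lct(\fm)\le\log(m/\theta)$. Let $g$ be homogeneous of degree $\lambda>Q(\kappa+1)$. By Lemma \ref{free}, there is an equation $g^k+a_1g^{k-1}+\dots+a_k=0$, where $a_i$ has degree $i\lambda$ and is a polynomial in functions of degree in $(0,Q]$. So $a_i\in\fm^{\lceil i\lambda/Q\rceil}$. For every divisorial valuation $v$ centered at $o$, it follows that $v(g)\ge(\lambda/Q)v(\fm)$, and hence
\[
A(v)+v(g)>(n-\kappa)v(\fm)+(\kappa+1)v(\fm)=(n+1)v(\fm).
\]
Thus $g\in\cJ(\fm^{n+1})$, which lies in $\fm^2$ by \eqref{eq:skoda}. So $R$ is generated in degrees at most $Q(\kappa+1)$.
\end{proof}

\section{Singularities with density bounded below}

\subsection{Bounding the excess}

\begin{lem}\label{compare}
Let $x\in(X,\Delta)$ be a klt singularity of density at least $\theta$. Put
\[
\kappa=n-\lct(\fm_x),\qquad c=\dim\fm_x/\fm_x^2-n,\qquad m=\mult_xX.
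\]
Then the following hold:
\begin{enumerate}[label=\emph{(\arabic*)},nosep]
\item $\ex(x;X,\Delta)\le2\kappa$.
\item $\theta e^\kappa\le m\le(\kappa+1)^c$. In particular, $\kappa$ is bounded in terms of $\theta$ and $c$.
\item If $X$ is a local complete intersection at $x$, then $\theta\le(2/e)^c$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\kappa\ge0$ by \eqref{eq:min}.

(1). Let $W=\min\{\lambda_n,2\}$ and $\fa_\bullet=\fa_\bullet(\vm)$. Choose $x_1,\dots,x_\ell$ lifting a basis of $\fm_x/\fa_W$, with $\vm(x_i)=\lambda_i<W$. Here $\ell<n$. Choose rational numbers $c_i>W-\lambda_i$ and $\eta>0$. Let $\fb_\lambda$ be the sum of the ideals $x_1^{a_1}\cdots x_\ell^{a_\ell}\fm_x^j$ with $\sum a_ic_i+j\eta\ge\lambda$. For sufficiently divisible $p$, the ideal $\fb_p$ is integral over $(x_1^{p/c_1},\dots,x_\ell^{p/c_\ell})+\fm_x^{p/\eta}$. The inequality for sums of ideals gives $\lct(\fb_\bullet)\le\sum c_i+\eta n$.

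The ideal $(\fa\boxplus\fb)_W$ contains $\fa_W$ and all the $x_i$, so it equals $\fm_x$. Apply \eqref{eq:convex}, and let $c_i\to W-\lambda_i$ and $\eta\to0$. We get
\[
W(n-\kappa)\le n+\sum_{i=1}^\ell(W-\lambda_i)=n+\sum_{i=1}^n\bigl(W-\min\{\lambda_i,2\}\bigr)=nW-\ex(x;X,\Delta).
\]
Since $W\le2$, this proves (1).

(2). The first inequality is \eqref{eq:liu}. Let $\fq$ be a minimal reduction of $\fm_x$. Since $A(v)\ge(n-\kappa)v(\fm_x)$ for all $v$, we have $\fm_x^{\lfloor\kappa\rfloor+1}\subset\cJ(\fm_x^n)$, and $\cJ(\fm_x^n)\subset\fq$ by \eqref{eq:skoda}. The ring $\mathscr O_{X,x}/\fq$ has length $m$ and embedding dimension $c$. Hence $m\le(\kappa+1)^c$.

(3). Since $K_X$ is Cartier, we may assume $\Delta=0$. Near $x$, write $X=V(f_1,\dots,f_c)$ in a smooth variety $Z$ of dimension $n+c$, with local coordinates $t_j$, where each $f_i$ has order at least $2$. Consider the flat Gorenstein family
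\[
X_s=V(f_1+st_1^2,\dots,f_c+st_c^2).
\]
For general $s$, the singularity $x\in X_s$ is klt. Its density is at least $\theta$, by the lower semi-continuity \cite{BL21} and the constructibility \cite{Xu20} of local volumes. The quadratic parts of its equations form a regular sequence, so its multiplicity is $2^c$.

If $(X_s,\fm_x^a)$ is klt, then $(Z,\sum_i\operatorname{div}(f_i+st_i^2)+\fm_x^a)$ is lc at $x$ by inversion of adjunction. Blowing up $x$ gives $2c+a\le n+c$. So $X_s$ has $\kappa\ge c$, and (2) gives $\theta e^c\le2^c$.
\end{proof}

\subsection{Boundedness of the stable degenerations}

\begin{thm}\label{main}
Let $x\in(X,\Delta)$ be a klt singularity of density at least $\theta$ that satisfies one of the conditions \emph{(a)--(e)} of Theorem \ref{intro1}. Then all the conclusions of that theorem hold, with a constant $C=C(\theta,M)$.
\end{thm}

\begin{proof}
By Lemma \ref{compare}, each of (a)--(d) implies (e) after $M$ is enlarged in terms of $\theta$ and $M$. So we assume (e).

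Let $\Spec R$ be $X_0$ or $X_{\mathrm p}$, with its torus $\mathbb T$ and Reeb vector $\xi$, where $A(\wt_\xi)=n$. The log discrepancy is a rational linear function on the Reeb cone, and $R$ is finitely generated. So there is a rational Reeb vector $\xi'$ with $A(\wt_{\xi'})=n$ such that
\[
\Bigl(1+\frac1{2n}\Bigr)^{-1}\wt_\xi\le\wt_{\xi'}\le\Bigl(1+\frac1{2n}\Bigr)\wt_\xi\quad\text{on }R.
\]
Then $\vol(\wt_{\xi'})\le(1+\frac1{2n})^n\le2$, so the grading by $\xi'$ defines a $\theta$-cone. For the indices $i\le n$ with $\lambda_i<2$, choose linearly independent $\mathbb T$-eigenfunctions $x_i$ of $\xi$-weight $\lambda_i$. They satisfy \eqref{eq:hyp} with $M+1$ in place of $M$.

Theorem \ref{cone} gives (1). Take a minimal system of generators of $R$ consisting of $\mathbb T$-eigenfunctions. Their number is at most $n+C$ by Lemma \ref{cm}(1). Their $\xi$-weights are bounded above by Theorem \ref{cone}, and are at least $1$ by \eqref{eq:min}. This is (2).

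By Lemma \ref{cm}, the ideal of relations has a bounded number of minimal $\mathbb T$-homogeneous generators, and each contains a monomial of bounded degree. So each generator has bounded $\xi$-weight. Since the variables have weight at least $1$, it has bounded degree as a polynomial. This is (3).

Finally, let $\fm_0$ be the ideal of the vertex of $X_0$. The associated graded ideal of $\fm_x^j$ with respect to $\vm$ contains $\fm_0^j$ and has the same colength as $\fm_x^j$. Hence $\mult_xX$ is at most the multiplicity of $X_0$. This gives (c), and then (b), (d) and (e) follow from Lemmas \ref{cm} and \ref{compare}.
\end{proof}

\begin{cor}\label{hartshorne}
In Theorem \ref{main}, each of $X$, $X_0$, $X_{\mathrm p}$ either is a complete intersection at the marked point, or fails to be a local complete intersection along a subvariety of codimension at most $C(\theta,M)$ through that point.
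\end{cor}

\begin{proof}
All three have bounded multiplicity, so Lemma \ref{cm}(3) applies.
\end{proof}

\subsection{Families with constant local volume}

\begin{cor}\label{families}
Let $S$ be a connected reduced scheme of finite type over $\bC$. Let $(X,\Delta)\to S$ with $x\in X(S)$ be a locally stable family of klt singularities with constant density at least $\theta$. If one closed fiber satisfies one of \emph{(a)--(e)}, then every closed fiber satisfies all the conclusions of Theorem \ref{intro1}, with a constant $C(\theta,M)$.
\end{cor}

\begin{proof}
Replacing $S$ by its semi-normalization does not change the closed fibers. By \cite[Thm.\ 1.1]{Che24}, there is then an ideal sequence $\fa_\bullet$ on $X$ whose graded pieces are flat over $S$, and which restricts on each fiber to the ideal sequence of the normalized minimizer. So the numbers $\lambda_i$, and hence the excess, are the same on all closed fibers. By Lemma \ref{compare}, this common value is bounded in terms of $\theta$ and $M$. Apply Theorem \ref{main} with condition (e).
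\end{proof}

\subsection{Densities in all dimensions}

The \emph{strength} of a form of degree at least $2$ is the least number of products of forms of lower positive degree whose sum it is. Non-zero linear forms have infinite strength, and $0$ has strength $0$. The \emph{collective strength} of a tuple of forms is the least strength of a non-trivial homogeneous linear combination.

Fix the length and the degrees of the tuple. A tuple of sufficiently large collective strength is a regular sequence \cite{AH20}. Moreover, for any given $N$, a tuple of sufficiently large collective strength pulls back, under suitable linear maps, to every tuple of forms of the same degrees in $N$ variables \cite{KZ20}; see also \cite{BDDE22}.

\begin{cor}\label{wellordered}
Fix $\theta$ and $M$. The densities of the singularities in Theorem \ref{main} with $\Delta=0$ form a well-ordered set.
\end{cor}

\begin{proof}
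Suppose $\theta_1>\theta_2>\cdots$ are such densities. By Theorem \ref{main}, $\theta_i$ is the density at the origin of a klt variety $X_i\subset\bA^{N_i}$ defined by boundedly many polynomials of bounded degree.

Consider the tuple of all homogeneous components of these polynomials. Passing to a subsequence, we may assume that its length and degrees are constant. If its collective strength is bounded along a subsequence, we can replace one form by boundedly many forms of lower degree, so that the subalgebra generated does not shrink. As in \cite{AH20}, this process terminates. So, along a subsequence,
\[
X_i=g_i^{-1}(K_i).
\]
Here $g_i\colon\bA^{N_i}\to\bA^s$ is a tuple of forms of fixed degrees whose collective strength tends to infinity, and $K_i\subset\bA^s$ is defined by boundedly many polynomials of bounded degree.

For large $i$, the map $g_i$ is faithfully flat with Gorenstein fibers. Hence $K_i$ is normal and $\omega_{X_i}\simeq g_i^*\omega_{K_i}$. The Cartier index of $K_{X_i}$ is at most $1/\theta$ by \cite[Cor.\ 1.4]{XZ21}. Reflexive hulls commute with flat pullback, so $\omega_{K_i}^{[r]}$ is free at the origin for some fixed $r$.

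The equations of $K_i$ give a point $b_i$ of a fixed affine space. Let $B$ be a minimal closed subset that contains $b_i$ for infinitely many $i$, and pass to those indices. Then $B$ is irreducible, and every non-empty open subset of $B$ contains $b_i$ for all large $i$. Let $\mathcal K\subset\bA^s\times B$ be the tautological family. We shrink $B$, using generic flatness and the generic compatibility of reflexive hulls with base change. We may then assume that $B$ is smooth and that, near the zero section, $\mathcal K\to B$ is flat with normal fibers and $\omega_{\mathcal K/B}^{[r]}$ is invertible.

Fix a large $i$. The family $(g_i\times\mathrm{id})^{-1}(\mathcal K)\to B$ is flat and $\bQ$-Gorenstein near the zero section, and its fiber at $b_i$ is $X_i$. By the openness of the klt condition and by \cite{BL21}, for all large $j$ the fiber $Y_j=g_i^{-1}(K_j)$ is klt at the origin, with density greater than $\theta_{i+1}$.

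For large $j$ there is a linear map $\iota\colon\bA^{N_i}\to\bA^{N_j}$ with $g_j\circ\iota=g_i$. Then $Y_j$ is cut out in $X_j\times\bA^{N_i}$ by the $N_j$ linear equations of the graph of $\iota$. It has codimension $N_j$, so these equations form a regular sequence. By inversion of adjunction, all the intermediate sections are klt at the origin. The density does not increase on passing to a klt Cartier divisor \cite[Thm.\ 1.7]{LZ21}. It also does not increase on taking a product with affine space, as one sees by giving weight $1$ to the new variables. Therefore
\[
\theta_{i+1}<\dens(0;Y_j)\le\dens(0;X_j\times\bA^{N_i})\le\theta_j,
\]
which is a contradiction.
\end{proof}

\end{document}
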